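\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Curvilinear schemes and secant defectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the secant defectivity of a complex projective variety can be detected at infinitely near points. Ciliberto conjectured that a $k$-osculating regular variety is $k$-defective if and only if it has more hyperplane sections than expected that are singular along a general curvilinear scheme of length $k+1$. This was proved by Terracini for $k=1$ and by Ciliberto for $k=2$. We decide the conjecture for every $k$: it is true for $k=4$, and false for $k=3$ and for all $k\geq5$, even for smooth varieties. We also prove a corrected statement for all $k$, whose hypothesis is sharp when $k$ is odd, and we show that the original conjecture always holds for surfaces.
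\end{abstract}

\section*{Introduction}

Let $X\subset\bP^r$ be an irreducible, non-degenerate complex projective variety of dimension $n$, and let $k$ be a positive integer such that
$$r\geq(n+1)(k+1)-1.$$
This inequality is assumed throughout. The variety $X$ is \textit{$k$-defective} if the variety $\Sec_k(X)$ swept out by the spans of $k+1$ points of $X$ has dimension less than $(n+1)(k+1)-1$. By Terracini's lemma \cite{te}, the codimension of $\Sec_k(X)$ equals the dimension of the space of linear forms whose restriction to $X$ is singular at $k+1$ general points.

It is natural to let these points come together along a curve. They then form a curvilinear scheme $\gamma$ of length $k+1$, supported at a smooth point $p\in X$. A hyperplane section is \textit{singular along $\gamma$} if its equation lies in $\cI_\gamma^2$. We call $X$ \textit{special along $\gamma$} if these sections form a linear system of dimension larger than $r-(n+1)(k+1)$.

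Let $\Osc_k(X)$ be the closure of the union of the osculating $k$-spaces to smooth curves in the smooth locus of $X$. One says that $X$ is \textit{$k$-osculating regular} if $\Osc_k(X)$ has the expected dimension $n(k+1)$. In \cite[Conjecture 1.3]{ci} C.~Ciliberto stated the following \textit{General Infinitesimal Terracini Lemma}.

\begin{conjecture}\label{conj}
A $k$-osculating regular variety is $k$-defective if and only if it is special along the general curvilinear scheme of length $k+1$.
\end{conjecture}

For $k=1$ this is a theorem of A.~Terracini (see \cite[Theorem 1.2]{ci} and the references there), which extends a result of 1921 by C.~Segre on surfaces \cite{se}. The case $k=2$ is the main theorem of \cite{ci}. Its proof expands a determinant in order to find curves along which the tangent spaces of $X$ stay in a fixed linear space. Ciliberto suggests that only the size of the computation stands in the way of the general case. As far as we know, no value $k\geq3$ had been decided. The answer turns out to depend on $k$.

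\begin{theorem}\label{main}
Conjecture \ref{conj} is true for $k=1,2,4$. For every other $k$ it is false, and there is a smooth counterexample which is an isomorphic projection of a Veronese variety.
\end{theorem}

To repair the statement, we interpolate between osculating regularity and non-speciality.

\begin{definition}\label{R}
Let $k+2\leq j\leq2k+2$. We say that $X$ satisfies $(R_j)$ if, for the general curvilinear scheme $\gamma$ of length $k+1$, the scheme with ideal $\cI_\gamma^2+\mathfrak m_p^j$ imposes independent conditions on hyperplanes.
\end{definition}

\begin{remark}
These conditions become stronger as $j$ grows. The first, $(R_{k+2})$, is $k$-osculating regularity (Lemma \ref{dict}). The last, $(R_{2k+2})$, says that $X$ is not special along the general $\gamma$.
\end{remark}

\begin{theorem}\label{second}
Suppose that one of the following holds:
\begin{enumerate}
\item[1)] $X$ satisfies $(R_j)$ with $j=\lfloor3(k+1)/2\rfloor$;
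\item[2)] $X$ is a $k$-osculating regular surface.
\end{enumerate}
Then $X$ is $k$-defective if and only if it is special along the general curvilinear scheme of length $k+1$. For odd $k\geq3$, the value of $j$ in 1) cannot be lowered.
\end{theorem}

As in \cite{ci}, we prove defectivity by producing curves of contact. To find them we fix a hyperplane and let $\gamma$ move. Infinitesimal arguments of this kind, for hyperplanes singular at distinct points, are due to Arbarello and Cornalba \cite{ac} and to Chiantini and Ciliberto \cite{cc}. Here they lead to a question about one holomorphic function: does a $k$-jet contained in its critical scheme extend to a $(k+1)$-jet?

Section \ref{one} contains our lemma on this local question. In Section \ref{two} we reduce the problem to that lemma and obtain the positive results in arbitrary dimension. The counterexamples are built in Section \ref{three}, and Section \ref{four} treats surfaces. Our smallest counterexample has dimension $6$. We do not know whether there are any of dimension $3$, $4$ or $5$.

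\section{Jets in a critical locus}\label{one}

\subsection{A lifting lemma}

Let $U\subset\bC^n$ be open. We identify the space $J$ of $k$-jets of arcs in $U$ with the set of polynomials
$$c=c_0+c_1t+\dots+c_kt^k,\qquad c_0\in U,\quad c_i\in\bC^n.$$
A tangent vector to $J$ is a $\bC^n$-valued polynomial $\delta$ of degree at most $k$. For $F$ holomorphic on $U$ we write $F(c)$ for the power series $F(c(t))$. The symbol $[t^i]$ extracts a coefficient, and a prime denotes $d/dt$.

Let $\mathcal C(F)\subset J$ be the analytic subscheme defined by $\nabla F(c)=O(t^{k+1})$. It is the scheme of $k$-jets of the critical scheme of $F$, so it does not depend on the coordinates. Its Zariski tangent space at $c$ is
$$M_c=\{\delta:\ H\delta=O(t^{k+1})\},\qquad H=(\Hess F)(c(t)).$$
We regard $M_c$ as a module over $\bC[t]/(t^{k+1})$.

Let $c\in\mathcal C(F)$. Then $F(c)=F(c_0)+O(t^{k+2})$. Adding terms of order greater than $k$ to $c$ does not change $F(c)$ modulo $t^{2k+2}$, so this class is also independent of the coordinates. We say that $c$ \textit{lifts} if
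$$\nabla F(c+vt^{k+1})=O(t^{k+2})\quad\text{for some }v\in\bC^n.$$

\begin{lemma}\label{lift}
Let $2\leq w\leq k+1$. Let $\Psi$ be a locally closed complex submanifold of $J$, contained in $\mathcal C(F)$, such that:
\begin{enumerate}
\item[a)] $T_c\Psi=M_c$ for all $c\in\Psi$;
\item[b)] $F(c)=O(t^{k+w+1})$ for all $c\in\Psi$;
\item[c)] the rank of $H(0)$ and the rank of the map $M_c\to\bC^n$, $\delta\mapsto\delta(0)$, are constant on $\Psi$.
\end{enumerate}
Then, locally on $\Psi$, the points $c_0$ fill a submanifold $\Gamma\subset U$, and there are groups of coordinates $(u,y,z)$, possibly empty, in which
$$\Gamma=\{y=z=0\},\qquad F=f(u,y)+\sum z_i^2,\qquad f\in(y)^3,$$
and $y(c)=O(t^w)$, $z(c)=O(t^{k+1})$ for $c\in\Psi$. If $2w\geq k+2$, or if $k=4$, then every $c\in\Psi$ lifts.
\end{lemma}

\begin{proof}
By a) and c) the map $c\mapsto c_0$ has constant rank on $\Psi$. Locally its image is a manifold $\Gamma$, with tangent space $\{\delta(0):\delta\in M_c\}$ at $c_0$.

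By the splitting lemma \cite[Theorem I.2.47]{gls}, near a given point of $\Gamma$ we can write $F=f(x)+\sum z_i^2$, where the Hessian of $f$ vanishes at that point. The jets in $\mathcal C(F)$ have zero $z$-component. By c) the Hessian of $f$ vanishes all along $\Gamma$, and so do $f$ and $\nabla f$. Choosing $x=(u,y)$ with $\Gamma=\{y=z=0\}$, we get $f\in(y)^3$. From now on we drop $z$ and represent jets by polynomials in the coordinates $(u,y)$. In particular $H(0)=0$.

\medskip
\textit{The order of contact.} Suppose that $y(c)=O(t^h)$ on $\Psi$, with $1\leq h<w$. This is true for $h=1$. We write $y(c)=pt^h+\cdots$ and show that $p=0$.

Differentiating our assumption and b) along $\Psi$, we find for all $\delta=(\delta_u,\delta_y)\in M_c$ that
\begin{equation}\label{first}
\delta_y=O(t^h),\qquad f_u(c)\cdot\delta_u+f_y(c)\cdot\delta_y=O(t^{k+h+2}).
\end{equation}
Since $f_y(c)=O(t^{k+1})$, we get $f_u(c)\cdot\delta_u=O(t^{k+h+1})$. The vector $\delta_u(0)$ is arbitrary, so $f_u(c)=O(t^{k+h+1})$. This holds on all of $\Psi$, and we may differentiate it too. Thus
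\begin{equation}\label{tang}
f_u(c)=O(t^{k+h+1}),\qquad(H\delta)_u=O(t^{k+h+1})\quad\text{for }\delta\in M_c.
\end{equation}

The matrix $H$ is self-adjoint for the perfect pairing $[t^k](a\cdot b)$ on $(\bC[t]/(t^{k+1}))^n$, so its image is the orthogonal of $M_c$. For any constant vector $\nu$ in the $y$-space, $(0,\nu)t^k$ is orthogonal to $M_c$. Hence there is $\xi$ with $H\xi=(0,\nu)t^k+O(t^{k+1})$. As $H(0)=0$, we may take $\deg\xi<k$. Then $\delta=t\xi$ belongs to $M_c$, and
$$\delta_u=O(t),\qquad(H\delta)_y=\nu t^{k+1}+O(t^{k+2}).$$
Put $\omega=[t^{k+1}]f_y(c)$ and $\eta=[t^h]\delta_y$. By (\ref{first}) and (\ref{tang}) we have $\omega\cdot\eta=0$. Now take the coefficient of $t^{k+h}$ in the identity
$$c'\cdot H\delta=\delta\cdot(\nabla f(c))'.$$
By (\ref{tang}) the $u$-components contribute nothing, and we obtain
$$h\,p\cdot\nu=(k+1)\,\omega\cdot\eta=0.$$
Since $\nu$ is arbitrary, $p=0$. By induction $y(c)=O(t^w)$. It follows that $\nabla f(c)=O(t^{2w})$, so $c$ lifts when $2w\geq k+2$.

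\medskip
\textit{The case $k=4$.} We know that $y(c)=O(t^2)$ on $\Psi$, and hence $\delta_y=O(t^2)$ for every $\delta\in M_c$. Write
$$u(c)=u_0+u_1t+\cdots,\qquad y(c)=pt^2+qt^3+\cdots,$$
and let $C(u,y)$ be the part of $f$ of degree three in $y$. The coefficient of $t^4$ in $f_y(c)$ gives $C_y(u_0,p)=0$ on $\Psi$. Set
$$S=C_{yy}(u_0,p),\qquad b=C_{yu}(u_0,p)\,u_1.$$
By Euler's formula $Sp=0$. Differentiating $C_y(u_0,p)=0$ along a vector $\delta\in M_c$ with $\delta_u(0)=u_1$, we get $b+S\eta=0$ for some $\eta$.

Along $c$ the blocks $f_{uu}$ and $f_{uy}$ are $O(t^4)$, and $f_{yy}=St^2+S_1t^3+O(t^4)$, where
$$S_1=C_{yy}(u_0,q)+C_{yyu}(u_0,p)\,u_1.$$
Since $C$ is cubic in $y$, we have $S_1p=Sq+2b=S(q-2\eta)$. Consider
$$\delta^*=\bigl(0,\ pt+(2\eta-q)t^2\bigr).$$
Then $(H\delta^*)_u=O(t^5)$ and
$$(H\delta^*)_y=Sp\,t^3+\bigl(S_1p+S(2\eta-q)\bigr)t^4+O(t^5)=O(t^5).$$
So $\delta^*\in M_c$, which forces $\delta^*_y=O(t^2)$, that is, $p=0$. Therefore $y(c)=O(t^3)$ and $\nabla f(c)=O(t^6)$, and $c$ lifts.
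\end{proof}

\subsection{Curvilinear schemes}

We now express the conditions $(R_j)$ in terms of jets. Let $V=H^0(\bP^r,\cO(1))$. After choosing a connected chart $U$ in the smooth locus of $X$ and a trivialization of $\cO(1)$, we view $V$ as a space of holomorphic functions on $U$. A jet $c$ with $c_1\neq0$ defines a curvilinear scheme $\gamma$ of length $k+1$.

In coordinates where $c=(t,0,\dots,0)$ we have
$$\cI_\gamma^2+\mathfrak m_p^j=(x_1^j,\ x_1^{k+1}x_l,\ x_lx_m:\ l,m\geq2)\qquad(k+2\leq j\leq2k+2).$$
Hence the subspace $W_c^j\subset V$ of the functions lying in this ideal is defined by
\begin{equation}\label{cond}
F(c_0)=0,\qquad\nabla F(c)=O(t^{k+1}),\qquad[t^i]F(c)=0\quad(k+2\leq i<j).
\end{equation}
The number of these linear conditions is
$$\rho_j=n(k+1)+j-k-1,$$
and $(R_j)$ means that they are independent for general $c$.

\begin{remark}
In \cite[Section 2]{ci} the linear conditions for being singular along $\gamma$ are obtained by blowing up the successive points of $\gamma$, removing twice the exceptional divisor at each step. In our coordinates this asks that $x_1^{-2i}F(x_1,x_1^iv_2,\dots,x_1^iv_n)$ be holomorphic and vanish doubly at the origin for $0\leq i\leq k$. This is the condition $F\in\cI_\gamma^2$.
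\end{remark}

\begin{lemma}\label{dict}
The variety $X$ is $k$-osculating regular if and only if it satisfies $(R_{k+2})$. If $X$ satisfies $(R_{2k+2})$, then it is not $k$-defective.
\end{lemma}

\begin{proof}
The cone in $V^*$ over $\Osc_k(X)$ is parametrized by the functionals $F\mapsto[t^k]\bigl(\theta F(c)\bigr)$, with $c\in J$ and $\theta\in\bC[t]/(t^{k+1})$. Where $\theta$ is a unit, the annihilator of the image of the differential is defined by $F(c)=O(t^{k+1})$ and $\nabla F(c)=O(t^{k+1})$. So it is $W_c^{k+2}$, and the first assertion follows.

For the second, fix a general $c$ and put $P_\varepsilon=\prod_{i=0}^k(t-i\varepsilon)$. The linear map
$$F\longmapsto\bigl(\nabla F(c)\bmod P_\varepsilon,\ \ F(c)\bmod P_\varepsilon^2\bigr)$$
depends holomorphically on small $\varepsilon$. Its kernel is $W_c^{2k+2}$ for $\varepsilon=0$. For $\varepsilon\neq0$ it is the space of forms singular at the points $c(i\varepsilon)$. We conclude by semicontinuity and Terracini's lemma.
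\end{proof}

Thus a defective variety is always special along the general $\gamma$, and only the converse is in question.

\section{Reduction to the lifting lemma}\label{two}

In this section $X$ satisfies $(R_{k+2})$ but not $(R_{2k+2})$. Let $j$ be the largest index for which $(R_j)$ holds, and write
$$j=k+w,\qquad2\leq w\leq k+1.$$
Let $J^\circ\subset J$ be the dense open set where $c_1\neq0$ and the conditions (\ref{cond}) are independent. Put
$$\Phi=\{(c,F)\in J^\circ\times V:\ F\in W_c^j\}.$$
This is a vector bundle over $J^\circ$ of rank $r+1-\rho_j>0$, and its tangent spaces are obtained by linearizing (\ref{cond}). Since $(R_{j+1})$ fails, the condition $[t^j]F(c)=0$ follows from the others. So
\begin{equation}\label{gap}
F(c)=O(t^{j+1})\quad\text{for all }(c,F)\in\Phi.
\end{equation}
Let $\pi:\Phi\to V$ be the projection. Choose a non-empty connected open set $\Phi^\circ\subset\Phi$ on which the map $\pi$, the map $(c,F)\mapsto(c_0,F)$ and the matrix $(\Hess F)(c_0)$ all have constant rank.

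\begin{proposition}\label{fibres}
The fibre $\Psi$ of $\Phi^\circ$ over a point $F\in\pi(\Phi^\circ)$ satisfies the hypotheses of Lemma \ref{lift}.
\end{proposition}

\begin{proof}
By the constant rank theorem $\Psi$ is a manifold with tangent space $\ker d\pi$. That is,
$$T_c\Psi=\{\delta\in M_c:\ \nabla F(c)\cdot\delta=O(t^j)\}.$$
By (\ref{gap}), every $\delta\in T_c\Psi$ even satisfies $\nabla F(c)\cdot\delta=O(t^{j+1})$.

Suppose that, for some $\delta\in M_c$, the series $\nabla F(c)\cdot\delta$ has order $i\leq j$. Let $\tilde\delta\in M_c$ be the truncation of $t^{j-i}\delta$ to degree $k$. Truncating changes the product with $\nabla F(c)$ only by $O(t^{2k+2})$, so $\nabla F(c)\cdot\tilde\delta$ has order exactly $j$. Then $\tilde\delta\in T_c\Psi$, and this contradicts the previous paragraph. Hence $T_c\Psi=M_c$, which is a). Condition b) is (\ref{gap}), and c) follows from the choice of $\Phi^\circ$.
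\end{proof}

\begin{proposition}\label{flow}
Suppose that $c$ lifts, with respect to $F$, for all $(c,F)$ in a non-empty open subset of $\Phi^\circ$. Then $X$ is $k$-defective.
\end{proposition}

\begin{proof}
The lifting condition is the linear equation $H(0)v=-[t^{k+1}]\nabla F(c)$. Its matrix has constant rank, so locally it has a holomorphic solution $v=v(c,F)$. Put $\tilde c=c+vt^{k+1}$. Modulo $t^{k+1}$ we have
$$H\tilde c\,'\equiv(\nabla F(\tilde c))'\equiv0,$$
so $\tilde c\,'\in M_c$. By Proposition \ref{fibres}, $(\tilde c\,',0)$ is a holomorphic vector field on an open subset of $\Phi$.

Let $s\mapsto(c^s,F)$ be its integral curve through $(c,F)$. We have $dc_i^s/ds=(i+1)c_{i+1}^s$ for $i<k$. Therefore the arc $\alpha(s)=c_0^s$ has $k$-jet $c$ at $s=0$. Moreover $F$ is singular at every point of this arc.

Consider the points $\mathbf p=(\alpha(0),\alpha(\varepsilon),\dots,\alpha(k\varepsilon))$. The $k+1$ Newton divided differences of $\alpha$ at these nodes are holomorphic in $(c,F,\varepsilon)$. For $\varepsilon=0$ they are $c_0,\dots,c_k$. For $\varepsilon\neq0$ they are obtained from $\mathbf p$ by an invertible linear map. So, near a fixed point of $\Phi^\circ$ and for small $\varepsilon\neq0$, the map $(c,F)\mapsto(\mathbf p,F)$ is an immersion and the map $(c,F)\mapsto\mathbf p$ is a submersion.

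It follows that, for all $\mathbf p$ in a non-empty open subset of $U^{k+1}$, the space of forms singular at $\mathbf p$ has dimension at least $r+1-\rho_j$. By Terracini's lemma,
$$\dim\Sec_k(X)\leq\rho_j-1<(n+1)(k+1)-1.\qedhere$$
\end{proof}

\begin{corollary}\label{positive}
Conjecture \ref{conj} holds for $k=1,2,4$, and the equivalence in Theorem \ref{second} holds under hypothesis 1).
\end{corollary}

\begin{proof}
By Lemma \ref{dict} we may assume that we are in the situation of this section, and we must show that $X$ is $k$-defective. If $k\leq2$, or if $j\geq\lfloor3(k+1)/2\rfloor$, then $2w\geq k+2$. In these cases, and for $k=4$, Lemma \ref{lift} and Proposition \ref{fibres} show that every point of $\Phi^\circ$ lifts. Now apply Proposition \ref{flow}.
\end{proof}

\section{Counterexamples}\label{three}

We begin with an explicit example for $k=3$. We then give a construction, independent of it, that covers all the remaining values of $k$ and produces smooth varieties.

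\subsection{Three plane cubics}

\begin{proposition}
Let $V$ be the space of the polynomials
$$g_1(x_1,y_1)+g_2(x_2,y_2)+g_3(x_3,y_3),\qquad\deg g_i\leq3,$$
and let $X\subset\bP^{27}$ be the closure of the corresponding image of $\bC^6$. Then $X$ is $3$-osculating regular and special along the general curvilinear scheme of length $4$, but $\Sec_3(X)=\bP^{27}$.
\end{proposition}

\begin{proof}
Let $P(t)$ be monic of degree $4$. We look for the polynomials $g(x,y)$ of degree at most $3$ with $\nabla g(t,t^2)\equiv0\bmod P$. Both partial derivatives must lie in the span of $y-x^2$ and $Q=y^2+\alpha_1xy+\alpha_2y+\alpha_3x+\alpha_4$, where $Q(t,t^2)=P$. Write $g_x=a_1Q+b_1(y-x^2)$ and $g_y=a_2Q+b_2(y-x^2)$. The equality of the mixed derivatives reads
$$a_1(2y+\alpha_1x+\alpha_2)+b_1=a_2(\alpha_1y+\alpha_3)-2b_2x.$$
It determines $a_1,b_1,b_2$ in terms of $a_2$. So the eight conditions on $\nabla g$ are independent. By semicontinuity they are independent for a general $3$-jet in the plane, and also for four general points.

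For a general $3$-jet the solutions are spanned by $1$ and $L^3$, where $L$ is an affine equation of the tangent line. So for a general jet $c$ in $\bC^6$ we have $W_c^5=\langle L_1^3,L_2^3,L_3^3\rangle$, of codimension $25=\rho_5$. Each $L_i^3$ is $O(t^6)$ along $c$. Thus $(R_5)$ holds, while $(R_6)$, and hence $(R_8)$, fails.

For a general quadruple $\mathbf p$ of points of the plane, let $g$ be a non-constant solution. Let $v(\mathbf p)\in\bC^4/\bC(1,1,1,1)$ be the vector of its four values, which is defined up to a scalar. It is non-zero, because a cubic singular at four general points would contain the six lines joining them. The span of the vectors $v(\mathbf p)$ is invariant under the symmetric group $S_4$, which acts irreducibly. So there are three quadruples $\mathbf p^1,\mathbf p^2,\mathbf p^3$ with independent vectors. No non-zero element of $V$ is singular at the four points $(p_l^1,p_l^2,p_l^3)\in\bC^6$, and therefore $\Sec_3(X)=\bP^{27}$.
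\end{proof}

\subsection{Two families of polynomials}

For the rest of this section $k=3$ or $k\geq5$. We put
$$e=k+1,\qquad w=\begin{cases}e/2&\text{if $k$ is odd,}\\2&\text{if $k$ is even.}\end{cases}$$
Suppose that $B$ is a vector space, $Y$ is a projective variety, and $\lambda\mapsto[q_b^\lambda]$ are morphisms from $Y$ to projective spaces of polynomials on $B$. Let $\cL_b$ be the pull-back of $\cO(1)$. Evaluation at a point $p\in B$ gives a section $q_b(p)\in H^0(Y,\cL_b)$, which depends polynomially on $p$.

\begin{lemma}\label{families}
There are such data, with $Y$ smooth and with one or two indices $b$, that have the following properties.
\begin{enumerate}
\item[i)] For a general $k$-jet $c$ in $B$, the sections $[t^i]q_b(c)$ with $i<e$ cut out a single reduced point $\lambda=\lambda(c)$ of $Y$.
\item[ii)] For general $p_0,\dots,p_k\in B$, the sections $q_b(p_i)$ have no common zero.
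\item[iii)] For $c$ and $\lambda$ as in i), and for any power series $\zeta_b(t)$,
$$\sum_b\zeta_b\nabla q_b^\lambda(c)=O(t^e)\quad\Longrightarrow\quad\sum_b\zeta_bq_b^\lambda(c)=O(t^{e+w}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Let $k$ be odd.} Take $B=\bC^{w+1}$, let $Y=\bP^w$ be the space of non-zero linear forms $x$ on $B$ up to scalars, and put $q=x^2$. For general $c$ the vectors $c_0,\dots,c_w$ are a basis. So exactly one $[x]$ satisfies $x(c)^2=O(t^{2w})$, and for it $x(c)$ has order exactly $w$. A first order variation $\dot x$ with $x(c)\dot x(c)=O(t^{2w})$ is proportional to $x$, which proves i). Property ii) holds because $2w$ general points span $B$. Finally $\nabla q(c)$ has order exactly $w$, so in iii) we get $\zeta=O(t^w)$, as required.

\medskip
\textit{Let $k$ be even}, so that $e=2s+3$ with $s\geq2$. Take $B=\bC^3\times\bC^4$. Let $Y$ be the variety of triples $([x],[y],[K])$, where $x$ and $y$ are non-zero linear forms on $\bC^3$ and $\bC^4$ respectively, and $0\neq K\in\langle y^2,x^3\rangle$. It is a $\bP^1$-bundle over $\bP^2\times\bP^3$. Put
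$$q_1=x^sy,\qquad q_2=x^{s-2}K.$$
Property ii) holds because $q_1$ vanishes at no more than five of $e\geq7$ general points.

We now evaluate everything along a general $c$. Every $x$ has order at most $2$ and every $y$ has order at most $3$, with equality for exactly one $[x]$ and one $[y]$. The condition $q_1=O(t^e)$ selects these. Then $q_2=O(t^e)$ means $K=O(t^7)$, which selects one $K=y^2-\kappa x^3$. So the zero set in i) is one point.

At that point $K/y^2=O(t)$, and hence
$$\Lambda:=\begin{pmatrix}x\,\partial_xq_1&y\,\partial_yq_1\\x\,\partial_xq_2&y\,\partial_yq_2\end{pmatrix}
=\begin{pmatrix}x^sy&0\\0&x^{s-2}y^2\end{pmatrix}\begin{pmatrix}s&1\\-3+O(t)&2\end{pmatrix}.$$
The diagonal entries of the first factor have orders $e$ and $e-1$. The second factor has determinant $2s+3+O(t)$, so it is invertible over $\bC[[t]]$.

A tangent vector $(\dot x,\dot y,\dot\kappa)$ to the zero scheme satisfies
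$$\Lambda\begin{pmatrix}\dot x/x\\\dot y/y\end{pmatrix}-\begin{pmatrix}0\\\dot\kappa\,x^{s+1}\end{pmatrix}=O(t^e).$$
Since $x^{s+1}$ has order $e-1$, the series $\dot x/x$ and $\dot y/y$ have no pole. So $\dot x$ and $\dot y$ are proportional to $x$ and $y$, and they vanish in affine charts of $\bP^2$ and $\bP^3$. Then also $\dot\kappa=0$. This proves i).

Under the hypothesis of iii), both $\sum\zeta_b\partial_xq_b$ and $\sum\zeta_b\partial_yq_b$ are $O(t^e)$. Hence $(\zeta_1,\zeta_2)\Lambda=O(t^{e+2})$. The factorization of $\Lambda$ gives $\zeta_1=O(t^2)$ and $\zeta_2=O(t^3)$, and iii) follows.
\end{proof}

\begin{remark}
The second family is modelled on Teissier's polar invariants \cite{tei}: along a branch of the general polar curve of an isolated singularity, the order of the function exceeds the order of its gradient by the multiplicity of the branch. For $s=2$ the pair $(q_1,q_2)$ is, up to constants, the gradient of the $E_7$ singularity $y^3-3\kappa x^3y$, whose polar curve is a cusp.
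\end{remark}

\subsection{Projections of Veronese varieties}

\begin{proposition}\label{counter}
There is a smooth variety $X\subset\bP^r$ of some dimension $n$, with $r\geq(n+1)(k+1)-1$, that satisfies $(R_{k+w})$, does not satisfy $(R_{k+w+1})$, and is not $k$-defective. It is an isomorphic projection of a Veronese embedding of $\bP^n$.
\end{proposition}

\begin{proof}
Take the data of Lemma \ref{families}. For a very ample line bundle $A$ on $Y$, put
$$E=H^0(Y,A),\qquad E_b=H^0(Y,A\otimes\cL_b^{-1}).$$
Fix a general jet $c$ and general points $p_i$ of $B$. By i) and ii) they define surjections from $\bigoplus_b(\cL_b^{-1})^{\oplus e}$ onto $\cI_{\lambda(c)}$ and onto $\cO_Y$. By Serre's vanishing theorem, applied to the two kernels, we can choose $A$ so that
\begin{equation}\label{serre}
\sum_{b,\ i<e}\bigl([t^i]q_b(c)\bigr)E_b=H^0(Y,\cI_{\lambda(c)}\otimes A),\qquad\sum_{b,\,i}q_b(p_i)E_b=E.
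\end{equation}
In each equality the left side is always contained in the right side, whose dimension is constant. So by semicontinuity (\ref{serre}) holds for all general $c$ and $p_i$, with the same $A$.

\medskip
\textit{A space of polynomials.} Let $N=k+e\dim B$. On the affine space
$$\bC^n=B\times\Bigl(\bigoplus_bE_b\Bigr)^N\times\bC^m,$$
where $m$ will be chosen large, consider the polynomials
$$F_\mu(p,z)=\sum_{l=1}^N\mu_l\Bigl(\sum_bq_b(p)\,z_{b,l}\Bigr),\qquad\mu=(\mu_1,\dots,\mu_N)\in(E^*)^N.$$
Here $p\in B$ and $z_{b,l}\in E_b$, and the last $m$ variables do not appear. Let $V_1$ be the space of these polynomials.

The derivative of $F_\mu$ with respect to $z_{b,l}$, in the direction $h\in E_b$, is $\mu_l(q_b(p)h)$. By the second equality of (\ref{serre}), if $F_\mu$ is singular at $k+1$ general points then $\mu=0$. In particular $\mu\mapsto F_\mu$ is injective.

Now let $c$ be a general jet in $\bC^n$, and let $\lambda$ be the point of $Y$ attached to its $B$-component. Trivialize $A$ and the $\cL_b$ at $\lambda$. By the first equality of (\ref{serre}), the $z$-derivatives of $F_\mu$ are $O(t^e)$ along $c$ if and only if each $\mu_l$ is a multiple $a_l\,\mathrm{ev}_\lambda$ of the evaluation at $\lambda$. In that case
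$$F_\mu=\sum_b\zeta_b\,q_b^\lambda,\qquad\zeta_b=\sum_la_l\,z_{b,l}(\lambda),$$
and $F_\mu(c_0)=0$. The derivatives along $B$ impose at most $e\dim B$ further conditions on $(a_l)\in\bC^N$. Hence the space
$$W=\{F\in V_1:\ F(c_0)=0,\ \nabla F(c)=O(t^e)\}$$
has dimension at least $k$. By iii),
\begin{equation}\label{order}
F(c)=O(t^{k+w+1})\quad\text{for every }F\in W.
\end{equation}

\textit{Completing the linear system.} Put $j=k+w$. Choose $d\geq2k+1$ so that $V_1$ lies in the space $S_d=H^0(\bP^n,\cO(d))$ of polynomials of degree at most $d$. On $S_d$ the $\rho_j$ conditions (\ref{cond}) are independent, and so are the conditions imposed by $k+1$ double points. On $V_1$ the conditions (\ref{cond}) have kernel $W$, by (\ref{order}). Let $V_0\subset S_d$ be a general subspace of dimension
$$\rho_j-\dim V_1+\dim W.$$
It maps isomorphically onto the cokernel of $V_1\to\bC^{\rho_j}$, so $V_0\cap V_1=0$. Put $V=V_0\oplus V_1$. Then
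$$\dim V=\rho_j+\dim W\geq\rho_{k+2}+k=(n+1)(k+1).$$

We have $\rho_j>4n$, while $\dim V_1$ does not depend on $m$. So for large $m$ we have $\dim V_0\geq2n+2$. Then the general system $V_0$ embeds $\bP^n$, and so does $V$. Let $X$ be the image of $\bP^n$ under $V$.

The conditions (\ref{cond}) are independent on $V$ at our jet, hence at the general one. So $X$ satisfies $(R_j)$. For general $c$ the space $W_c^j$ contains $W$ and has the same dimension, so the two coincide. By (\ref{order}), $(R_{j+1})$ fails.

Finally, restriction to $k+1$ general double points is injective on $V_1$ and surjective on $S_d$. Since $V_0$ is general and $\dim V\geq(n+1)(k+1)$, it is surjective on $V$. So $X$ is not $k$-defective.
\end{proof}

Since $2\leq w\leq k+1$, this variety satisfies $(R_{k+2})$ and not $(R_{2k+2})$. Together with Corollary \ref{positive}, this proves Theorem \ref{main}. For odd $k$ we have $k+w=3(k+1)/2-1$, which proves the last assertion of Theorem \ref{second}.

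\section{The case of surfaces}\label{four}

It remains to prove Theorem \ref{second} under hypothesis 2). On a surface, a jet can fail to lift only if the hyperplane section has a moving component of multiplicity at least three. We bound $\dim V$ by differentiating such sections with respect to the parameters, in the manner of \cite{ekl}.

\begin{theorem}
Conjecture \ref{conj} holds for surfaces, for every $k$.
\end{theorem}

\begin{proof}
Let $n=2$. By Lemma \ref{dict} we may assume that we are in the situation of Section \ref{two}. The pairs $(c,F)$ that lift form a closed analytic subset of $\Phi^\circ$. If this is all of $\Phi^\circ$, we conclude by Proposition \ref{flow}. So we shrink $\Phi^\circ$, assume that no pair lifts, and look for a contradiction. We shall shrink $\Phi^\circ$ again when needed.

Consider the coordinates of Lemma \ref{lift}. There is a variable $u$, because $c_1\neq0$ while $y(c)$ and $z(c)$ are $O(t^2)$. There is a variable $y$, because otherwise $f=0$ and $c$ would lift. So there is no variable $z$, the manifold $\Gamma$ is a curve, and $F\neq0$ vanishes to order at least three along it.

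We may assume that $Z=\pi(\Phi^\circ)$ is a submanifold of $V$. We may also assume that, in suitable fixed coordinates $(u,y)$, the image of $(c,F)\mapsto(c_0,F)$ is an open subset of a hypersurface $y=g(u,F)$ in $U\times Z$. Its fibre over $F$ is the curve $\Gamma_F$. After shrinking,
$$F=(y-g(u,F))^a\cdot(\text{unit}),\qquad a\geq3,$$
and the order $h$ of $y(c)-g(u(c),F)$ is constant on $\Phi^\circ$.

The order of $\nabla F(c)$ is $(a-1)h$. Since $c$ does not lift,
$$(a-1)h=k+1.$$
The order of $F(c)$ is then $k+1+h$, so $h\geq w\geq2$ by (\ref{gap}). The jets of a fibre $\Psi$ of $\pi$ have contact of order $h$ with $\Gamma_F$, so $\dim\Psi\leq2(k+1)-h$. Therefore
\begin{equation}\label{codim}
\operatorname{codim}_VZ=\rho_j-2(k+1)+\dim\Psi=w-1+\dim\Psi\leq2k+1.
\end{equation}

Let $D$ be the space of the germs of functions $u\mapsto\partial_Gg(u,F)$, for $G\in T_FZ$. We differentiate the congruence $y(c)\equiv g(u(c),F)\bmod t^h$ on $\Phi^\circ$. Since $\Phi^\circ\to J$ is a submersion, we can keep $u(c)$ fixed and vary $y(c)$ arbitrarily. So $D$ surjects onto $\bC[t]/(t^h)$, and $\dim D\geq h$.

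Let $V^b\subset V$ be the space of the functions vanishing to order at least $b$ along $\Gamma_F$. We may assume that these spaces form holomorphic vector bundles over $Z$. Taking the coefficient of $(y-g)^b$, we identify $L_b=V^b/V^{b+1}$ with a space of germs of functions of $u$.

Let $b\geq1$, and take a local section of $V^b$ with leading coefficient $\phi$. Its derivative along $G\in T_FZ$ is an element of $V^{b-1}$ with leading coefficient $-b\,\phi\,\partial_Gg$. Hence $D\cdot L_b\subset L_{b-1}$. Comparing orders of vanishing at a point, we get
\begin{equation}\label{growth}
\dim L_{b-1}\geq\dim L_b+h-1\qquad\text{whenever }L_b\neq0.
\end{equation}
The tautological section $F$ of $V^a$ shows that $L_a\neq0$, and its derivatives show that $T_FZ\subset V^{a-1}$. By (\ref{codim}) and (\ref{growth}),
$$2(a-1)h-1\ \geq\ \sum_{b=0}^{a-2}\dim L_b\ \geq\ \sum_{i=2}^a\bigl(1+i(h-1)\bigr)=(a-1)\Bigl(1+\frac{(a+2)(h-1)}2\Bigr).$$
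This gives $(a-2)(h-1)<2$. So $a=3$, $h=2$ and $k=3$.

In this case $\dim L_0+\dim L_1\leq7$ and $\dim L_1\geq3$, so $\dim L_0\leq4$. By (\ref{growth}) we obtain
$$\dim V=\sum_b\dim L_b\leq4+3+2+1=10.$$
But $\dim V=r+1\geq3(k+1)=12$, a contradiction.
\end{proof}

\end{document}
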